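\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Sharper Approximations for Spanning Trees\\ with Low Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm that, for $n$ points in the plane, finds a spanning tree with crossing number at most $3t-2$, where $t$ is the optimum. This improves the bound $O(t\log n)$ of Har-Peled and the bound $(10+o(1))t$ of Oveis Gharan and Saberi.

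For general set systems, we show that the natural linear program estimates $t$ within the best factor possible in polynomial time, unless $\mathsf{P}=\mathsf{NP}$. In particular, every approximation factor below $2$ is $\mathsf{NP}$-hard to achieve, already for bounded VC dimension.
\end{abstract}

\section{Introduction}

Linear programming is the standard tool for finding a spanning tree that has few edges in each of many cuts. In geometry, the cuts of interest come from hyperplanes. Any $n$ points in $\mathbb{R}^d$ have a spanning tree that no hyperplane crosses more than $O(n^{1-1/d})$ times \cite{CW89,Wel92}, but the best crossing number $t$ for a particular point set can be much smaller. Har-Peled \cite{Har09} rounded a linear program (LP) to obtain crossing number $O(t\log n+\log^2 n/\log\log n)$ for any set system of bounded VC dimension. In the plane he obtained $O(\min(t\log n,\sqrt n))$ deterministically.

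Work on thin trees, described below, has since removed the dependence on $n$. What remains is the value of the constant factor, and this is our subject. Let $t^*\le t$ be the least crossing number of a convex combination of spanning trees.

\medskip\noindent
\textbf{The best factor for set systems.}
Let $\gamma$ be the supremum of $t/t^*$ over all set systems. The LP estimates $t$ within a factor $\gamma$. We prove that this is optimal: every smaller factor is $\mathsf{NP}$-hard, even when the sets have bounded size (Theorem~\ref{thm:hard}). An easy example gives $\gamma\ge 2$.

\medskip\noindent
\textbf{Spanning trees in the plane with $3t-2$ crossings.}
Our main result is a deterministic polynomial time algorithm that computes, for any planar point set, a spanning tree with crossing number at most
\[
  3t^*-2\;\le\;3t-2
\]
(Theorem~\ref{thm:main}). In particular $t-1\le 3(t^*-1)$, and the constant $3$ in this inequality cannot be lowered. The same rounding shows that every $k$-edge-connected planar graph has a spanning tree containing at most a $6/k$ fraction of every cut. The previous bound for general $k$ was $10/k$ \cite{OS11}.

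The argument runs as follows. The LP has an optimal solution with planar support, and we read its values as edge lengths in the dual graph. It then suffices to place marks on the dual graph, at pairwise distance at least $1/3$, so that every cycle gets a mark. We place them one at a time. Each mark forbids a neighborhood to the later ones, and the danger is that these neighborhoods cover a whole cycle. To prevent this, we fractionally orient the dual graph towards the outer face. Deleting a marked edge frees its share of the orientation at both endpoints, and this share pays for the forbidden neighborhood. An averaging argument shows that some edge can always be paid for.

\paragraph{Previous work.}
Fekete, L\"ubbecke and Meijer \cite{FLM08} proved that the planar problem is $\mathsf{NP}$-hard, and that their LP has an optimal solution with planar support. Bil\`o et al.\ \cite{BGRS04} studied arbitrary families of cuts. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ09} obtained the factor $O(\log n/\log\log n)$ for polynomially many cuts. They also obtained crossing number $(1+\varepsilon)t+O_\varepsilon(\log n)$, which is better than our bound when $t$ is much larger than $\log n$.

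Oveis Gharan and Saberi \cite{OS11} obtained the factor $10+o(1)$ in the plane. The idea of selecting tree edges that are far apart in the dual is theirs. They repeatedly take the middle of a long path of degree two vertices, and use only the edge connectivity of the LP solution. We use the full spanning tree polytope, and replace their selection rule by the accounting sketched above. For small fixed connectivity, better thin trees in planar graphs are known from forest decompositions, see \cite{MM24}.

Recently, OpenAI \cite{OAI26a,OAI26b}, building on Anari and Oveis Gharan \cite{AO15}, proved the strong thin tree conjecture: in a $k$-edge-connected multigraph one can find, in polynomial time, a spanning tree containing at most a $C/k$ fraction of every cut. Here $C$ is a universal constant for which no value is given, and multiplicities may be written in binary. Applied to a scaled LP solution, this gives crossing number $Ct^*$ for every set system, so $\gamma\le C$. Our proofs do not use this result.

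Theorem~\ref{thm:hard} is in the spirit of Raghavendra's conversion of integrality gaps into hardness \cite{Rag08}, but does not need the Unique Games Conjecture. It rests on a theorem of Guruswami and Lee \cite{GL18}.

\paragraph{Organization.}
Section~\ref{sec:general} introduces the LP and proves its optimality for set systems. Section~\ref{sec:plane} contains the planar algorithm. Section~\ref{sec:concl} lists what is left open.

\section{The best approximation factor for set systems}
\label{sec:general}

Let $\I=(P,\F)$ be a set system with $n=|P|\ge2$, where $\F$ is an explicitly listed, nonempty family of nonempty proper subsets of $P$. An \emph{edge} is a pair of points of $P$. It \emph{crosses} a set $S$ if exactly one of its points lies in $S$, and $\delta(S)$ is the set of edges crossing $S$. For a vector $x$ indexed by edges, we write $x(F)=\sum_{e\in F}x_e$.

Let $\ST(P)$ be the convex hull of the indicator vectors of the spanning trees on $P$. Define
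\[
  t(\I)=\min_{T}\;\max_{S\in\F}\,|T\cap\delta(S)|,
  \qquad
  t^*(\I)=\min_{x\in\ST(P)}\;\max_{S\in\F}\,x(\delta(S)),
\]
where $T$ ranges over the spanning trees on $P$. Clearly $1\le t^*\le t$. We put $\gamma=\sup_{\I}t(\I)/t^*(\I)$.

Let $E[U]$ be the set of edges with both points in $U$. By Edmonds' theorem \cite{Edm71}, $\ST(P)$ consists of the vectors $x\ge0$ with
\begin{equation}\label{eq:edmonds}
  x(E[P])=n-1,\qquad x(E[U])\le |U|-1\quad\text{for all }\emptyset\ne U\subseteq P .
\end{equation}
These constraints can be separated in polynomial time. Hence an LP over $\ST(P)$ with polynomially many further constraints can be solved in polynomial time \cite{GLS88}. In particular, we can compute $t^*$.

\begin{example}\label{ex:two}
Let $\F$ contain all nonempty proper subsets of $P$. Trees are bipartite, so $t=n-1$. The average of all spanning trees has $x_e=2/n$ for every $e$, so $t^*\le n/2$. Thus $\gamma\ge2$.
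\end{example}

Call a $k$-coloring of the vertices of a $Qk$-uniform hypergraph \emph{nearly balanced} if every color appears at least $Q-1$ times in every hyperedge.

\begin{theorem}[Guruswami and Lee \cite{GL18}]\label{thm:GL}
For all fixed integers $k,Q,M\ge2$, it is $\mathsf{NP}$-hard to distinguish $Qk$-uniform hypergraphs that have a nearly balanced $k$-coloring from those in which every $M$-coloring has a monochromatic hyperedge.
\end{theorem}

Fix a set system $\I_0=(P_0,\F_0)$, with $n_0$ points and with optima $t_0$ and $t_0^*$. Fix a point $r\in P_0$. Complementing a set does not change which edges cross it, so we may assume that no set of $\F_0$ contains $r$. The LP has a rational optimal solution. Therefore there are spanning trees $T_1,\dots,T_k$ on $P_0$, not necessarily distinct and with $k\ge2$, such that
\begin{equation}\label{eq:avg}
  \sum_{i=1}^k|T_i\cap\delta(S)|\le k\,t_0^*\qquad\text{for all }S\in\F_0 .
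\end{equation}
Given a $Qk$-uniform hypergraph $(W,\mathcal{E})$, define $\I=(P,\F)$ by
\[
  P=\{r\}\cup\bigl(W\times(P_0\setminus\{r\})\bigr),\qquad
  \F=\{A\times S \mid A\in\mathcal{E},\ S\in\F_0\}.
\]
We call $\{u\}\times(P_0\setminus\{r\})$ the \emph{block} of $u\in W$. Each block, together with $r$, is a copy of $P_0$.

\begin{lemma}\label{lem:yes}
If the hypergraph has a nearly balanced $k$-coloring, then $t(\I)\le (Q-1)k\,t_0^*+kn_0$.
\end{lemma}

\begin{proof}
If $u$ has color $i$, put a copy of $T_i$ on $r$ and the block of $u$. The union of these copies is a spanning tree on $P$. Only the copies indexed by $u\in A$ can cross $A\times S$. Choose $Q-1$ vertices of each color in $A$. By \eqref{eq:avg}, their copies contribute at most $(Q-1)k\,t_0^*$ crossings. The copies of the other $k$ vertices of $A$ have fewer than $n_0$ edges each.
\end{proof}

\begin{lemma}\label{lem:no}
Let $M=2n_0|\F_0|$. If every $M$-coloring of the hypergraph has a monochromatic hyperedge, then $t(\I)\ge Qk\,t_0$.
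\end{lemma}

\begin{proof}
Let $T$ be any spanning tree on $P$, rooted at $r$. For $u\in W$ we define a tree $T^u$ on $P_0$ by giving every $p\ne r$ a parent. If the parent of $(u,p)$ in $T$ is a point $(u,q)$ of the same block, then the parent of $p$ is $q$. Otherwise it is $r$. These pointers have no cycle, so $T^u$ is a spanning tree on $P_0$. Hence some $S_u\in\F_0$ is crossed by at least $t_0$ edges of $T^u$.

Call distinct $u,u'\in W$ \emph{adjacent} if an edge of $T$ joins their blocks. Since $T$ is acyclic, a nonempty set $W'\subseteq W$ contains fewer than $n_0|W'|$ adjacent pairs. So some vertex of $W'$ has fewer than $2n_0$ neighbors in $W'$. It follows that the adjacency graph has a proper coloring $\chi$ with $2n_0$ colors.

Color $u$ by the pair $(\chi(u),S_u)$, and let $A$ be a monochromatic hyperedge. Then $S_u$ is the same set $S$ for all $u\in A$, and no two vertices of $A$ are adjacent.

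Let $u\in A$ and $p\ne r$. We claim that the parent edge of $(u,p)$ in $T$ crosses $A\times S$ if and only if the parent edge of $p$ in $T^u$ crosses $S$. This is clear if the parent of $(u,p)$ is in the block of $u$. If not, this parent is $r$ or lies in the block of a vertex outside $A$. It is then not in $A\times S$, and both conditions say that $p\in S$. Distinct points have distinct parent edges, so at least $|A|\,t_0=Qk\,t_0$ edges of $T$ cross $A\times S$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every set system, the number $t^*$ is computable in polynomial time and satisfies $t^*\le t\le\gamma t^*$. On the other hand, for every $1\le\alpha<\gamma$ and $B\ge0$ there are constants $\tau$ and $N$ such that it is $\mathsf{NP}$-hard to distinguish
\[
  t\le\tau\qquad\text{from}\qquad t>\alpha\tau+B ,
\]
even if all sets have at most $N$ points, and hence the VC dimension is at most $N$.
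\end{theorem}

\begin{proof}
The first statement was noted above. For the second, choose $\I_0$ with $t_0>\alpha t_0^*$, and let $k$ be as in \eqref{eq:avg}. Put $\tau=(Q-1)k\,t_0^*+kn_0$, where the constant $Q$ is so large that $Qk\,t_0>\alpha\tau+B$. The system $\I$ is built in polynomial time, and its sets have at most $N=Qkn_0$ points. Now combine Theorem~\ref{thm:GL} with Lemmas~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

Together with Example~\ref{ex:two}, this gives the following.

\begin{corollary}
Assume $\mathsf{P}\ne\mathsf{NP}$. For every $\varepsilon>0$ and $B\ge 0$ there is an $N$ such that no polynomial time algorithm finds a spanning tree with crossing number at most $(2-\varepsilon)t+B$ in all set systems of VC dimension at most $N$.
\end{corollary}

\section{Spanning tree in the plane with crossing number $3t-2$}
\label{sec:plane}

From now on $P$ is a set of $n\ge2$ points in the plane, not necessarily in general position. The family $\F$ consists of the nonempty proper subsets of $P$ cut off by a line that avoids $P$. There are $O(n^2)$ such sets, and they can be listed in polynomial time. Edges are drawn as segments.

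The first step is the uncrossing of Fekete et al.\ \cite{FLM08}. We include a proof because we need it for the polytope $\ST(P)$.

\begin{lemma}\label{lem:uncross}
Given a rational $x\in\ST(P)$, one can compute in polynomial time a vector $y\in\ST(P)$ such that $y(\delta(S))\le x(\delta(S))$ for all $S\in\F$, and the segments $e$ with $y_e>0$ form a plane graph.
\end{lemma}

\begin{proof}
Among the $y\in\ST(P)$ satisfying these inequalities, take one minimizing $\sum_{S\in\F}y(\delta(S))$.

Suppose that a segment $p_1p_3$ of the support has a point $p_2\in P$ in its interior. Write $y$ as a convex combination of trees, and take one that contains $p_1p_3$. Replace this edge by whichever of $p_1p_2$ and $p_2p_3$ reconnects the tree. Every line crossing the new segment crosses the old one, and some line crosses only the old one. This contradicts minimality.

It remains to exclude two support segments $p_1p_3$ and $p_2p_4$ that are the diagonals of a convex quadrilateral with vertex set $R=\{p_1,p_2,p_3,p_4\}$. Consider two moves. Both subtract a small $\varepsilon>0$ from each diagonal. The first adds $\varepsilon$ to $p_1p_2$ and $p_3p_4$, and the second adds $\varepsilon$ to $p_2p_3$ and $p_4p_1$.

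A line that separates one point of $R$ from the other three crosses one diagonal and one of the two added sides. A line that splits $R$ evenly crosses both diagonals. So neither move increases any $y(\delta(S))$. A line separating the two added sides shows that each move decreases the objective. Hence both moves violate \eqref{eq:edmonds}, however small $\varepsilon$ is.

A move increases $y(E[U])$ only if $U\cap R$ is exactly one of the added sides. So there are sets $U$ and $U'$, both tight in \eqref{eq:edmonds}, such that $U\cap R$ and $U'\cap R$ are adjacent sides of the quadrilateral. Then $U\cap U'\neq\emptyset$, and a diagonal joins $U\setminus U'$ to $U'\setminus U$. This diagonal has positive value, so
\[
  y(E[U\cup U'])+y(E[U\cap U'])>y(E[U])+y(E[U'])=(|U\cup U'|-1)+(|U\cap U'|-1).
\]
This contradicts \eqref{eq:edmonds}.
\end{proof}

\subsection{Placing marks far apart}

This subsection does not use planarity. Graphs may have loops and parallel edges. Every edge has two \emph{ends}, each at a vertex, and the degree of a vertex is the number of ends at it.

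\begin{defn}
A \emph{network} is a graph with a rational \emph{length} $\lambda_e\ge0$ for every edge $e$ and a rational \emph{load} $z_h\ge0$ for every end $h$, such that
\begin{align}
  \lambda_e+z_h+z_{h'}&\ge1 &&\text{for every edge $e$ with ends $h,h'$,}\label{eq:N1}\\
  \sigma_v:=\tfrac12\Bigl(1-\sum_{h\text{ at }v}z_h\Bigr)&\ge0 &&\text{for every vertex $v$.}\label{eq:N2}
\end{align}
The number $\sigma_v\in[0,1/2]$ is the \emph{radius} of $v$.

A \emph{mark} on $e$ is a point subdividing $e$ into two pieces of nonnegative lengths that sum to $\lambda_e$. Distances are lengths of shortest paths, and are infinite between different components. A set of marks, at most one per edge, is \emph{good} if
\begin{itemize}
\item[(G1)] the unmarked edges form a forest,
\item[(G2)] any two marks are at distance at least $1/3$, and
\item[(G3)] every mark is at distance at least $\sigma_v$ from every vertex $v$.
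\end{itemize}
\end{defn}

Deleting an edge leaves a network, and each deleted end $h$ raises the radius of its vertex by $z_h/2$. This increase will keep later marks away from a mark on the deleted edge. For a vertex $v$ and an end $h$ at $v$, put
\[
  s_v=\max_{u}\bigl(\sigma_u-\dist(u,v)\bigr),\qquad
  m_h=\max\Bigl(s_v,\ \tfrac13-\tfrac12 z_h\Bigr),
\]
where $u$ ranges over all vertices. Note that $\sigma_v\le s_v\le1/2$. The number $m_h$ is the margin that a new mark has to leave at the end $h$. The next lemma finds an edge with room for both of its margins.

\begin{lemma}\label{lem:key}
Consider a nonempty network in which every vertex has degree at least $3$, and every edge other than a loop has positive length. Then some edge $e$, with ends $h,h'$, satisfies $m_h+m_{h'}\le\lambda_e$.
\end{lemma}

\begin{proof}
For $0\le s\le1/2$ and $z\ge0$, let
\[
  c(s)=\frac1{\max(1,\,2-3s)},\qquad b(s)=\max\bigl(0,\,s-\tfrac13\bigr),\qquad w(s,z)=c(s)z+b(s).
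\]
The function $c$ is nondecreasing with values in $[1/2,1]$, and $0\le b\le1/6$. We need three elementary inequalities:
\begin{align}
  z+\max\bigl(s,\tfrac13-\tfrac12z\bigr)&\le\tfrac13+w(s,z) &&\text{if } w(s,z)\le\tfrac13,\label{eq:W1}\\
  c(s)(1-2s)+3b(s)&\le\tfrac12,\label{eq:W2}\\
  c(s)(s'-s)+2b(s)&\le b(s')+\tfrac16 &&\text{if } s\le s'\le\tfrac12.\label{eq:W3}
\end{align}
Write $w=w(s,z)$. Since $z/2\le w$, for \eqref{eq:W1} it suffices to show that $z+s\le\frac13+w$.

If $s\ge1/3$, then $z+s=\frac13+w$. The left side of \eqref{eq:W2} equals $s$, and the left side of \eqref{eq:W3} equals $b(s')+b(s)$. So all three inequalities hold.

If $s<1/3$, then $z=(2-3s)w$. Hence $z+s=2w+s(1-3w)\le\frac13+w$ when $w\le1/3$. The left side of \eqref{eq:W2} is $\frac{1-2s}{2-3s}\le\frac12$. Finally, $s'-s\le(\frac13-s)+b(s')$ and $c(s)(\frac13-s)=\frac{1-3s}{3(2-3s)}\le\frac16$, which gives \eqref{eq:W3}.

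\medskip
\emph{Weights.}
Suppose that $s_v>\sigma_v$. Take a shortest path to $v$ from a vertex attaining the maximum in the definition of $s_v$. We call its last edge $f=uv$ the \emph{parent edge} of $v$. The choice of the path gives $s_u\ge s_v+\lambda_f$, and the triangle inequality gives the reverse. So $s_u=s_v+\lambda_f>s_v$. In particular, no edge is the parent edge of both of its vertices.

Give an end $h$ at $v$ the weight $w_h=w(s_v,z_h)$, with one exception. If $h$ belongs to the parent edge of $v$, and $h'$ is the other end of this edge, put $w_h=\frac13-w_{h'}$. The end $h'$ is not exceptional, so this is well defined. We claim that the ends at a vertex $v$ of degree $D$ have total weight at most $D/6$.

If $s_v=\sigma_v$, the loads at $v$ sum to $1-2s_v$. By \eqref{eq:W2}, the total weight is
\[
  c(s_v)(1-2s_v)+D\,b(s_v)\le\frac12+\frac{D-3}6=\frac D6 .
\]
Otherwise, let $f=uv$ be the parent edge of $v$, with ends $h$ at $v$ and $h'$ at $u$. By \eqref{eq:N2} and \eqref{eq:N1}, the other $D-1$ ends at $v$ have total load at most
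\[
  1-z_h\le z_{h'}+\lambda_f=z_{h'}+s_u-s_v .
\]
By $c(s_v)\le c(s_u)$ and \eqref{eq:W3}, their total weight is at most
\begin{align*}
  c(s_v)(z_{h'}+s_u-s_v)+(D-1)\,b(s_v)
  &\le c(s_u)z_{h'}+b(s_u)+\frac16+\frac{D-3}6\\
  &=w_{h'}+\frac{D-2}6 .
\end{align*}
Adding $w_h=\frac13-w_{h'}$ proves the claim.

\medskip
\emph{Averaging.}
By the claim, the total weight of all ends is at most one third of the number of edges. The two ends of a parent edge have total weight exactly $1/3$. There are more edges than vertices, so not every edge is a parent edge. Hence some edge $e$ that is not a parent edge has ends $h,h'$ with $w_h+w_{h'}\le1/3$. Both weights are values of $w$, so they are nonnegative and each is at most $1/3$. By \eqref{eq:W1} and \eqref{eq:N1},
\[
  (z_h+m_h)+(z_{h'}+m_{h'})\le\tfrac23+w_h+w_{h'}\le1\le\lambda_e+z_h+z_{h'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:marks}
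Every network has a good set of marks, and one can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
We use induction on the total number of vertices and edges. The empty network needs no marks, and an isolated vertex can be deleted. Otherwise we apply the first case that fits, take a good set of marks in the smaller network, and transfer it back.

\medskip
\emph{Case 1: a vertex $v$ has degree $1$.}
Let $e=uv$ be its edge, and let $h'$ be the end at $u$. The load at $v$ is $1-2\sigma_v$, so $z_{h'}\ge2\sigma_v-\lambda_e$ by \eqref{eq:N1}. Delete $v$ and $e$. The radius of $u$ rises to $\sigma_u+z_{h'}/2\ge\sigma_v-\lambda_e$. Hence the same marks are good in the original network.

\medskip
\emph{Case 2: an edge $e=uv$ with $u\ne v$ has length $0$.}
Contract $e$. Its two loads sum to at least $1$, so the loads at the new vertex sum to at most $(1-2\sigma_u)+(1-2\sigma_v)-1$. We get a network in which the new vertex has radius at least $\sigma_u+\sigma_v$. Restoring $e$ as an unmarked edge changes no distance and preserves (G1).

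\medskip
\emph{Case 3: a component consists of one vertex $v$ and one loop.}
By \eqref{eq:N1} the loop has length at least $2\sigma_v$. Mark its midpoint, and apply induction to the other components.

\medskip
\emph{Case 4: a vertex $v$ has degree $2$ and lies on two distinct edges $e,f$.}
Let $\eta=\min(\sigma_v,\lambda_e,\lambda_f)$. Shorten each of $e$ and $f$ by contracting a piece of length $\eta$ next to $v$, and add $\eta$ to both loads at $v$. The result is a network in which $v$ has radius $\sigma_v-\eta$. A good set of marks in it stays good when the two pieces are restored, because no distance decreases and the distance from $v$ to every mark grows by $\eta$.

If $e$ or $f$ now has length $0$, contract it as in Case 2. Otherwise $v$ now has radius $0$. Remove $v$ and join $e$ and $f$ into one edge, whose length is the sum of their current lengths, keeping the two outer loads. The loads at $v$ summed to $1$, so adding \eqref{eq:N1} for $e$ and $f$ gives \eqref{eq:N1} for the new edge. A mark on the new edge becomes a mark at the same position on $e$ or $f$. This preserves (G1) and all distances, and (G3) is trivial at $v$.

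\medskip
\emph{Case 5: none of the above.}
Lemma~\ref{lem:key} gives an edge $e$, with ends $h$ at $u$ and $h'$ at $v$, such that $m_h+m_{h'}\le\lambda_e$. Here $u=v$ is allowed. Place a mark $p$ on $e$ so that the two pieces have lengths $a_h\ge m_h$ and $a_{h'}\ge m_{h'}$. Delete $e$, and let $Z$ be a good set of marks in the remaining network. Its radii $\sigma'$ satisfy $\sigma'\ge\sigma$, $\sigma'_u\ge z_h/2$ and $\sigma'_v\ge z_{h'}/2$. We check that $Z\cup\{p\}$ is good. Condition (G1) is clear.

A shortest path from $p$ leaves $e$ through one of its ends, say $h$, and does not use $e$ again. If it ends at a mark of $Z$, then (G3) for $Z$ shows that its length is at least
\[
  a_h+\sigma'_u\ge\bigl(\tfrac13-\tfrac12z_h\bigr)+\tfrac12z_h=\tfrac13 .
\]
If it ends at a vertex $y$, its length is at least $s_u+\dist(u,y)\ge\sigma_y$. So (G2) and (G3) hold for all pairs involving $p$.

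Finally, take a shortest path from a vertex or a mark of $Z$ to a mark of $Z$. If it avoids $e$, it is long enough because $Z$ is good. If it uses $e$, it passes through $p$, and its part up to $p$ is already long enough.

\medskip
The number of steps is linear in the size of the network. In Case 5 we find $e$ by computing all distances and testing every edge. Start with a common denominator of all lengths and loads that is divisible by $3$. Each step at most doubles it, so all numbers have polynomially many bits.
\end{proof}

\subsection{The rounding algorithm}

\begin{lemma}\label{lem:thin}
Let $G$ be a connected plane graph, and let $x$ be a rational vector in the convex hull of its spanning trees. One can compute, in deterministic polynomial time, a spanning tree $T$ of $G$ such that every cut $\delta(S)$ of $G$ satisfies
\[
  |T\cap\delta(S)|\le3\,x(\delta(S)).
\]
If the cut contains an edge on the outer face, the bound improves to $3\,x(\delta(S))-2$.
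\end{lemma}

\begin{proof}
Let $H$ be the dual of $G$, let $o$ be its vertex for the outer face, and identify the edges of $H$ with those of $G$. Recall that the minimal cuts of $G$ are the cycles of $H$, and that the complement of a spanning tree of $G$ is a spanning tree of $H$.

Take a random spanning tree of $G$ that contains each edge $e$ with probability $x_e$, and root its complement in $H$ at $o$. For an end $h$ of $e$ at $v$, let $z_h$ be the probability that $e$ joins $v$ to its parent. The two loads of $e$ sum to $1-x_e$. The loads at $v$ sum to $1$ if $v\ne o$, and to $0$ if $v=o$. These conditions are linear, so nonnegative rational loads satisfying them can be computed by an LP. With lengths $\lambda_e=x_e$, they make $H$ a network with $\sigma_o=1/2$.

Apply Lemma~\ref{lem:marks}. By (G1), the marked edges meet every minimal cut of $G$, so they contain a spanning tree $T$ of $G$.

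Let $K$ be a cycle of $H$ carrying $j$ marks. It is a cut of $G$, so $x(K)\ge1$. Hence $j\le3x(K)-2$ if $j\le1$. If $j\ge2$, the marks split $K$ into $j$ arcs. Each has length at least $1/3$ by (G2), so $j\le3x(K)$. If moreover $K$ passes through $o$, then the arc containing $o$ has length at least $1$ by (G3). In that case $x(K)\ge1+(j-1)/3$, that is, $j\le3x(K)-2$.

Every cut of $G$ is an edge-disjoint union of cycles of $H$. If it contains an edge on the outer face, one of these cycles passes through $o$. Summing over the cycles finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For any set $P$ of $n\ge2$ points in the plane, one can compute in deterministic polynomial time a spanning tree whose crossing number is at most $3t^*-2\le3t-2$, where $t$ is the optimal crossing number.

More generally, given any rational $x\in\ST(P)$, one can compute a spanning tree $T$ with $|T\cap\delta(S)|\le3\,x(\delta(S))-2$ for every $S\in\F$.
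\end{theorem}

\begin{proof}
Compute $y$ from $x$ by Lemma~\ref{lem:uncross}. Its support $G$ is a connected plane graph, and $y$ is a convex combination of spanning trees of $G$. Let $T$ be the tree that Lemma~\ref{lem:thin} gives for $y$.

Let $S\in\F$, and walk in from infinity along a line that cuts off $S$ and avoids $P$. The first edge of $G$ that we meet belongs to $\delta(S)$ and lies on the outer face. Therefore
\[
  |T\cap\delta(S)|\le3\,y(\delta(S))-2\le3\,x(\delta(S))-2 .
\]
The first statement follows by taking $x$ to be an optimal LP solution.
\end{proof}

\begin{remark}
Since $t=O(\sqrt n)$ for every planar point set \cite{CW89}, this tree also meets the worst case bound. The bound $3t^*-2$ is attained by three non-collinear points, for which $t=2$ and $t^*=4/3$. So $3$ is the best constant in the inequality $t-1\le3(t^*-1)$. This example says nothing about the best ratio $t/t^*$ when $t^*$ is large.
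\end{remark}

\begin{corollary}
Every $k$-edge-connected planar multigraph has a spanning tree that contains at most a $6/k$ fraction of the edges of every cut.
\end{corollary}

\begin{proof}
Doubling every edge gives a $2k$-edge-connected graph, which has $k$ edge-disjoint spanning trees \cite{NW61}. Their average $x$ satisfies $x_e\le2/k$ on the original edges. Now apply Lemma~\ref{lem:thin}.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The planar problem can be approximated within a factor $3$. For general set systems, no polynomial time estimate of the crossing number has a better factor than the LP, unless $\mathsf{P}=\mathsf{NP}$.

The natural target in both settings is the factor $2$, and we have neither reached it nor ruled it out. Lemma~\ref{lem:thin} fails for every constant below $2$. Indeed, every spanning tree of $K_{2,N}$ keeps both edges at one of the $N$ vertices of degree two, while the average of all spanning trees has value $1+1/N$ at each of them. Getting below $3$ will need more than conditions \eqref{eq:N1} and \eqref{eq:N2}. In the network formed by three parallel edges, with all lengths and loads equal to $1/3$, two marks must lie on a cycle of length $2/3$, so Lemma~\ref{lem:marks} is tight.

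For general set systems we know only that $2\le\gamma\le C$. Also, Theorem~\ref{thm:hard} is tight for estimating $t$, but it does not construct a tree within the factor $\gamma$. In particular, for points in $\mathbb{R}^d$ with $d\ge3$ we do not improve on the tree obtained from \cite{OAI26b}. Finding a small explicit factor in $\mathbb{R}^3$ is open.

\end{document}
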